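\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fujita's spectrum conjecture without nefness]{On Fujita's spectrum conjecture without nefness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pseudo-effective thresholds of big divisors which need not be nef.
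Consider the thresholds, on smooth varieties of a fixed dimension at least two, which are at most $\lambda$ times the asymptotic log canonical threshold of the divisor.
We prove that Fujita's spectrum conjecture holds for them if $\lambda<1$, and that they are dense in an interval if $\lambda>1$.
We also prove the ascending chain condition and the rationality of the thresholds for a class of plt pairs.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We work over the complex numbers. Given a projective pair $(X,B)$ and a big divisor $L$ on $X$, the \emph{pseudo-effective threshold}
\[
\tau(X,B;L)=\min\{t\geq 0 \mid K_X+B+tL \text{ is pseudo-effective}\}
\]
is a basic invariant of adjunction theory. It is also the exponent of the height in the Batyrev--Manin conjecture~\cite{BM90}.
Fujita's spectrum conjecture~\cite{Fuj92,Fuj96} concerns smooth varieties of a fixed dimension, with $B=0$ and $L$ an ample Cartier divisor. It states that for every $\delta>0$ the threshold takes only finitely many values larger than $\delta$. The logarithmic version asks for the ascending chain condition (ACC).

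Di Cerbo proved both statements in~\cite{DC16,DC17}, using the results of~\cite{HMX14} and~\cite{Bir21}. Han and Li~\cite{HL20} extended them to nef and big divisors by means of the generalized pairs of~\cite{BZ16}. In these works $L$ is nef, so adding a multiple of it to the pair does not worsen the singularities. For an arbitrary big divisor the threshold can be irrational~\cite{Leh12}.

In this article we ask how singular $L$ may be for Fujita's statement to remain true. We measure the singularities by
\[
\lct(X,B;\|L\|)=\sup\{t\geq 0\mid t\,\sigma_E(L)\leq A_{X,B}(E) \text{ for every divisor $E$ over $X$}\}.
\]
Here $A_{X,B}$ is the log discrepancy and $\sigma_E$ is the asymptotic order of vanishing. This number is infinite if $(X,B)$ is log canonical and $L$ is nef. For $\lambda>0$, let $\mathcal{S}_n(\lambda)$ be the set of positive numbers $\tau(X,0;L)$, where $X$ is a smooth projective $n$-fold and $L$ is a big Cartier divisor with
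\[
\tau(X,0;L)\leq \lambda\cdot \lct(X,0;\|L\|).
\]
Each $\mathcal{S}_n(\lambda)$ contains the positive thresholds of all nef and big divisors.

\begin{introthm}\label{thm:spectrum}
Let $n\geq 2$ and $\lambda>0$.
\begin{enumerate}
\item If $\lambda<1$, then $\mathcal{S}_n(\lambda)$ consists of rational numbers with bounded numerator. In particular, $\mathcal{S}_n(\lambda)\cap[\delta,\infty)$ is finite for every $\delta>0$.
\item If $\lambda>1$, then $\mathcal{S}_n(\lambda)$ contains all the rational numbers of a non-empty open interval.
\end{enumerate}
\end{introthm}

The first part is a special case of a statement for singular pairs and Weil divisors. Let $0<\epsilon\leq 1$ and $r\in\zz_{\geq 0}$. Let $(X,B)$ be a projective pair and $L$ a big $\qq$-Cartier integral divisor with $\tau=\tau(X,B;L)>0$. We say that $(X,B,L)$ is \emph{of type $(\epsilon,r)$} if the following conditions hold:
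\begin{itemize}
\item $A_{X,B}(E)-\tau\sigma_E(L)\geq 0$ for every divisor $E$ over $X$, and
\item this number is smaller than $\epsilon$ for at most $r$ divisors $E$, none of which is exceptional over $X$.
\end{itemize}

\begin{introthm}\label{thm:acc}
Fix $n$, $\epsilon$, $r$, and a set $I\subset[0,1]$ satisfying the descending chain condition (DCC). Consider the $n$-dimensional triples $(X,B,L)$ of type $(\epsilon,r)$ such that the coefficients of $B$ belong to $I$.
\begin{enumerate}
\item The set of their thresholds $\tau(X,B;L)$ satisfies the ACC.
\item Each threshold has the form $(k-\beta)/\ell$, where $k$ and $\ell$ are positive integers and $\beta$ is a non-negative integral combination of the coefficients of $B$. In particular, it is rational if $B$ is a $\qq$-divisor.
\item If $r=0$, then $k$ can be chosen bounded in terms of $n$ and $\epsilon$.
\end{enumerate}
\end{introthm}

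No chain condition is imposed on the numbers $\sigma_E(L)$, and the section ring of $L$ need not be finitely generated. The hypothesis can be checked on any weak Zariski decomposition of $L$ (see Remark~\ref{rem:wzd}). On a smooth variety it can also be checked on the asymptotic multiplicities $\mult_x\|L\|$.

\begin{introcor}\label{cor:mult}
Fix $n\geq 2$ and $\mu>0$. Consider the numbers $\tau(X,0;L)$, where $X$ is a smooth projective $n$-fold and $L$ is a big Cartier divisor with $\mult_x\|L\|\leq\mu$ for every $x\in X$. They have no accumulation point in the interval $(0,1/\mu)$.
\end{introcor}

The proofs are short and rest on Birkar's boundedness theorem. Reading the threshold on a bounded fiber of a Mori fiber space is a known method in the nef case (see~\cite{DC17,HJ17,HL20}). Extracting divisors of small log discrepancy and running a second minimal model program is a device from~\cite{HMX14,Bir19}. Here we run the programs for an auxiliary boundary whose coefficients are not controlled, and we use the integrality of $L$ only at the end.

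Our answer is not complete. We do not settle the critical value $\lambda=1$ in Theorem~\ref{thm:spectrum}. Moreover, a triple of type $(\epsilon,r)$ has $(X,B)$ plt, so for general log canonical pairs Theorem~\ref{thm:acc} does not extend the result of Han and Li.

\section{Preliminary results}

A \emph{pair} $(X,B)$ consists of a normal variety $X$ and an effective $\rr$-divisor $B$ such that $K_X+B$ is $\rr$-Cartier. Divisors over $X$ are assumed to be prime. We write $A_X=A_{X,0}$, and we say that $X$ is \emph{$\epsilon$-lc} if $A_X(E)\geq\epsilon$ for every $E$. For the remaining terminology we refer to~\cite{KM98}.

\subsection{Asymptotic orders of vanishing}
In this subsection, we approximate the asymptotic orders of a big divisor by a single effective divisor, uniformly in the valuation.

\begin{definition}
Let $L$ be a big $\qq$-Cartier $\qq$-divisor on a normal projective variety $X$. For $p$ sufficiently divisible, let $\mathfrak{b}_p$ be the base ideal of $|pL|$. Given a divisor $E$ over $X$ and a smooth point $x\in X$, we set
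\[
\sigma_E(L)=\lim_{p\to\infty}\frac{\ord_E\mathfrak{b}_p}{p}
\qquad\text{and}\qquad
\mult_x\|L\|=\lim_{p\to\infty}\frac{\mult_x\mathfrak{b}_p}{p}.
\]
The function $\sigma_E$ depends only on the numerical class and is unchanged by birational pull-back. It extends to a continuous function on the big cone (see~\cite[Chapter III]{Nak04}).
\end{definition}

\begin{remark}\label{rem:wzd}
Let $f\colon X'\to X$ be a projective birational morphism and let $f^*L\equiv P+N$ be a weak Zariski decomposition. This means that $P$ and $N$ are $\rr$-Cartier, $P$ is nef, and $N$ is effective. Then $\sigma_E(L)\leq\ord_E N$ for every $E$. Indeed, write $f^*L\equiv A+G$ with $A$ ample and $G$ effective, and let $\delta\to 0^+$ in
\[
(1+\delta)f^*L\equiv (P+\delta A)+N+\delta G.
\]
Hence $\lct(X,B;\|L\|)$ is at least the generalized log canonical threshold of the decomposition. For decompositions of the log canonical divisor, the latter invariant was introduced by Hacon and Moraga~\cite{HM18}.
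\end{remark}

The following lemma is a consequence of standard properties of asymptotic multiplier ideals.

\begin{lemma}\label{lem:approx}
Let $X$ be a projective $\qq$-factorial klt variety, $L$ a big $\qq$-divisor, and $H$ an ample Cartier divisor. For every $\gamma>0$ there are arbitrarily small rational numbers $\delta>0$ and effective $\qq$-divisors $D\sim_\qq L+\delta H$ such that
\[
\ord_E D\leq \sigma_E(L)+\gamma A_X(E)
\]
for every divisor $E$ over $X$.
\end{lemma}

\begin{proof}
Let $f\colon U\to X$ be a resolution. For $m>0$ such that $mL$ is Cartier, let $\mathcal{J}_m=\mathcal{J}(U,\|mf^*L\|)$. By subadditivity~\cite[\S 11.1, \S 11.2]{Laz04}, we have $\mathfrak{b}_{mp}\cdot\oo_U\subset\mathcal{J}_{mp}\subset\mathcal{J}_m^p$. Therefore
\[
\ord_E\mathcal{J}_m\leq m\sigma_E(L)
\]
for every $E$. By~\cite[Corollary 11.2.13]{Laz04}, there is a divisor $G_0$ on $U$, independent of $m$, such that $\oo_U(G_0+mf^*L)\otimes\mathcal{J}_m$ is globally generated. Since $f^*H$ is big, there is an integer $c>0$ such that $cf^*H\sim G_0+G$ with $G\geq 0$. Since $X$ is klt, there is a constant $c'$ such that $\ord_E G\leq c'A_X(E)$ for every $E$.

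Let $g\colon W\to X$ be a log resolution of $X$ which dominates $U$ and on which $\mathcal{J}_m$ becomes invertible. Then
\[
g^*(mL+cH)\sim Q+R,
\]
where $|Q|$ is base point free and $R$ is the sum of the pull-back of $G$ and the divisor of $\mathcal{J}_m\cdot\oo_W$. We take $Q$ general in its linear system. Then $Q$ is reduced and has simple normal crossings with the exceptional divisor of $g$, so $\ord_E Q\leq A_X(E)$ for every $E$.

Set $D=\frac1m g_*(Q+R)$ and $\delta=c/m$. By the negativity lemma, $g^*D=\frac1m(Q+R)$. Hence
\[
\ord_E D\leq\sigma_E(L)+\frac{c'+1}{m}A_X(E),
\]
and it suffices to take $m$ large and divisible.
\end{proof}

\subsection{Mori fiber spaces}
In this subsection, we recall the results that we need from the minimal model program.

\begin{theorem}[{\cite[Corollaries 1.3.3 and 1.4.3]{BCHM}}]\label{thm:bchm}
Let $(X,\Delta)$ be a projective $\qq$-factorial klt pair.
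\begin{enumerate}
\item Let $X\to Z$ be a contraction such that $K_X+\Delta$ is not pseudo-effective over $Z$. Then some $(K_X+\Delta)$-minimal model program over $Z$ ends with a Mori fiber space.
\item Let $\mathcal{E}$ be a finite set of exceptional divisors over $X$ with $A_{X,\Delta}\leq 1$. Then there is a projective birational morphism $Y\to X$, with $Y$ $\qq$-factorial, whose exceptional divisors are exactly the elements of $\mathcal{E}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Bir21}}]\label{thm:bab}
The $\epsilon$-lc Fano varieties of dimension at most $n$ form a bounded family. In particular, there is a number $M(n,\epsilon)$ such that each of them, say $F$ of dimension $d\geq 1$, has a very ample divisor $A$ with $-K_F\cdot A^{d-1}\leq M(n,\epsilon)$.
\end{theorem}

\begin{lemma}\label{lem:general}
Let $(X,\Delta)$ be a projective klt pair and $X\to Z$ a contraction such that $-(K_X+\Delta)$ is ample over $Z$. Then there is an effective $\rr$-divisor $\Theta$ such that $K_X+\Delta+\Theta\sim_{\rr,Z}0$ and $A_{X,\Delta+\Theta}\geq\frac12A_{X,\Delta}$.
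\end{lemma}

\begin{proof}
Let $W\to X$ be a log resolution of $(X,\Delta)$. Let $\Sigma$ be the reduced divisor on $W$ formed by the exceptional divisors and the strict transform of $\Delta$. Then $A_{W,\Sigma}\leq A_{X,\Delta}$. We may write $-(K_X+\Delta)\sim_{\rr,Z}\Theta=\sum c_j\Theta_j$, where $0<c_j\leq\frac12$ and the $\Theta_j$ are general members of very ample linear systems. The sum of $\Sigma$ and the pull-backs of the $\Theta_j$ is reduced with simple normal crossings. Thus $\sum_j\ord_E\Theta_j\leq A_{W,\Sigma}(E)$ for every $E$, and the claim follows.
\end{proof}

\section{Pseudo-effective thresholds of big divisors}

\subsection{Curves of bounded degree}
The next proposition says that the threshold is almost computed by a curve of bounded anticanonical degree contained in the smooth locus of a small $\qq$-factorialization.

\begin{proposition}\label{prop:curves}
Let $(X_i,B_i,L_i)$ be a sequence of $n$-dimensional triples of type $(\epsilon,r)$, with thresholds $\tau_i$. After passing to a subsequence, there are a number $M$, integers $1\leq k_i\leq M$ and $\ell_i\geq 1$, and non-negative integral combinations $\beta_i$ of the coefficients of $B_i$, such that
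\[
\beta_i+\tau_i\ell_i-k_i\geq 0
\qquad\text{and}\qquad
\lim_{i\to\infty}(\beta_i+\tau_i\ell_i-k_i)=0.
\]
If $r=0$, then we may take $M=M(n,\epsilon/4)$.
\end{proposition}

\begin{proof}
The pair $(X_i,B_i)$ is plt, so it has a small $\qq$-factorialization~\cite[Corollary 1.37]{Kol13}. Passing to it changes neither the threshold nor the type. Hence we may assume that $X_i$ is $\qq$-factorial and klt. Fix numbers $0<\eta_i\leq\frac12$ converging to zero. We omit the index $i$ when no confusion can arise.

\medskip
\noindent\emph{Step 1. We construct an auxiliary boundary.}

Since $\tau>0$, the divisor $K_X+B+(1-\eta)\tau L$ is not pseudo-effective. As $B$ is effective, $K_X+(1-\eta)(B+\tau L)$ is not pseudo-effective either. Fix an ample Cartier divisor $H$. Let $D\sim_\qq L+\delta H$ be given by Lemma~\ref{lem:approx} for $\gamma=\eta/(2\tau)$, and set
\[
\Delta=(1-\eta)(B+\tau D).
\]
We take $\delta$ so small that $K_X+\Delta$ is not pseudo-effective. For every divisor $E$ over $X$ we have
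\begin{align*}
A_{X,\Delta}(E)&=\eta A_X(E)+(1-\eta)\big(A_{X,B}(E)-\tau\ord_E D\big)\\
&\geq\frac{\eta}{2}A_X(E)+(1-\eta)\big(A_{X,B}(E)-\tau\sigma_E(L)\big).
\end{align*}
Thus $(X,\Delta)$ is klt. Moreover, $A_{X,\Delta}(E)\geq\epsilon/2$ unless $E$ is one of at most $r$ prime divisors on $X$.

By Theorem~\ref{thm:bchm}(1), there is a $(K_X+\Delta)$-minimal model program $X\dashrightarrow X'$ which ends with a Mori fiber space $X'\to Z$. Let $\Delta'$ be the push-forward of $\Delta$. Let $\Gamma=\Delta'+\Theta$, where $\Theta$ is given by Lemma~\ref{lem:general}, and write $a(E)=A_{X',\Gamma}(E)$. Log discrepancies do not decrease along the program, so $a(E)\geq\frac12A_{X,\Delta}(E)>0$. In particular, at most $r$ divisors satisfy $a(E)<\epsilon/4$, and they are divisors on $X$.

\medskip
\noindent\emph{Step 2. We pass to a Mori fiber space with bounded general fiber.}

After passing to a subsequence, the number of divisors with $a_i(E)<\epsilon/4$ is independent of $i$. We label them and pass to a further subsequence on which each of their log discrepancies converges. Let $\mathcal{T}_i$ be the set of those whose log discrepancy converges to zero. Then there are a constant $0<\epsilon_0\leq\epsilon/4$ and numbers $0\leq\alpha_i<1$ converging to zero such that, for $i$ large,
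\begin{equation}\label{eq:gap}
a_i(E)\leq\alpha_i \quad\text{if } E\in\mathcal{T}_i,
\qquad
a_i(E)\geq\epsilon_0 \quad\text{if } E\notin\mathcal{T}_i.
\end{equation}
If $r=0$, then $\mathcal{T}_i$ is empty and we take $\epsilon_0=\epsilon/4$.

By Theorem~\ref{thm:bchm}(2), there is a $\qq$-factorial model $Y\to X'$ which extracts exactly the elements of $\mathcal{T}$ that are exceptional over $X'$. Let $K_Y+\Gamma_Y$ be the pull-back of $K_{X'}+\Gamma$. Then $\Gamma_Y$ is effective. A divisor $E$ which is exceptional over $Y$ does not belong to $\mathcal{T}$, so $A_Y(E)\geq a(E)\geq\epsilon_0$. Hence $Y$ is $\epsilon_0$-lc. Since the elements of $\mathcal{T}$ are divisors on $X$, the map $X\dashrightarrow Y$ is a birational contraction.

Let $\Delta_Y$ be the push-forward of $\Delta$ to $Y$. We claim that
\begin{equation}\label{eq:compare}
(1-\alpha)\Delta_Y\leq\Gamma_Y.
\end{equation}
Along a divisor which is not exceptional over $X'$, this follows from $\Delta'\leq\Gamma$. Along an exceptional one, the coefficient of $\Gamma_Y$ is at least $1-\alpha$ by~\eqref{eq:gap}, while that of $\Delta_Y$ is smaller than one.

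We have $K_Y\sim_{\rr,Z}-\Gamma_Y$. The divisor $\Gamma_Y$ has a component dominating $Z$, because $\Theta$ is ample over $Z$ and $\dim Z<n$. Therefore $K_Y$ is not pseudo-effective over $Z$. We run a $K_Y$-minimal model program over $Z$ which ends with a Mori fiber space $V\to T$. The variety $V$ is $\qq$-factorial and $\epsilon_0$-lc, and $X\dashrightarrow V$ is a birational contraction. Denoting push-forwards to $V$ by a subscript, we have
\[
K_V+\Gamma_V\sim_{\rr,Z}0.
\]
A general fiber $F$ of $V\to T$ is an $\epsilon_0$-lc Fano variety of some dimension $1\leq d\leq n$.

\medskip
\noindent\emph{Step 3. We intersect with a general curve in $F$.}

Let $V^\circ\subset V$ be a smooth open subset, with complement of codimension at least two, on which $V\dashrightarrow X$ is an open immersion. As $F$ is general, $F\setminus V^\circ$ has codimension at least two in $F$. Let $A$ be a very ample divisor on $F$ as in Theorem~\ref{thm:bab}. Let $C$ be the intersection of $d-1$ general members of $|A|$; if $d=1$, then $C=F$. We have $C\subset V^\circ$, so we may regard $C$ as a complete curve in the smooth locus of $X$. A divisor on $X$ and its push-forward to $V$ have the same degree on $C$, and integral divisors have integral degree. Set
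\[
k=-K_X\cdot C,\qquad \ell=L\cdot C,\qquad \beta=B\cdot C.
\]

Since $k=-K_F\cdot A^{d-1}$, we have $1\leq k\leq M:=M(n,\epsilon_0)$. Write $L$, up to $\qq$-linear equivalence, as the sum of an ample and an effective $\qq$-divisor. By the generality of $F$ and $C$, we may assume that $C$ is contained neither in the support of this effective divisor nor in that of $B$. Hence $\ell$ is a positive integer, and $\beta$ is a non-negative integral combination of the coefficients of $B$.

The curves contracted by $V\to T$ cover $V$ and are numerically proportional. Thus every pseudo-effective divisor on $V$ has non-negative degree on $C$. Applying this to the push-forward of $K_X+B+\tau L$, we obtain
\[
\beta+\tau\ell-k\geq 0.
\]
On the other hand, $D\cdot C\geq\ell$, so~\eqref{eq:compare} gives
\[
(1-\alpha)(1-\eta)(\beta+\tau\ell)\leq(1-\alpha)\,\Delta_V\cdot C\leq\Gamma_V\cdot C=k.
\]
We conclude that
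\[
0\leq\beta_i+\tau_i\ell_i-k_i\leq M\left(\frac{1}{(1-\alpha_i)(1-\eta_i)}-1\right),
\]
and the right hand side converges to zero.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Suppose that (1) fails. Then there is a sequence of triples whose thresholds $\tau_i$ are strictly increasing, and we apply Proposition~\ref{prop:curves} to it. For $i$ large we have $\tau_1\ell_i\leq\tau_i\ell_i\leq M+1$. After passing to a subsequence, we may assume that $k_i$ and $\ell_i$ are constant. The set of finite sums of elements of $I$ satisfies the DCC, so we may also assume that $\beta_i$ is non-decreasing. Then the sequence $\beta_i+\tau_i\ell_i-k_i$ is non-negative, strictly increasing, and converges to zero. This is a contradiction.

To prove (2) and (3), we apply Proposition~\ref{prop:curves} to the constant sequence $(X,B,L)$. The numbers $k_i$, $\ell_i$ and $\beta_i$ are bounded. Since $B$ has finitely many coefficients, they take finitely many values. Therefore $\beta_i+\tau\ell_i-k_i=0$ for $i$ large, which is (2). If $r=0$, then $k_i\leq M(n,\epsilon/4)$, which is (3).
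\end{proof}

\begin{remark}
Let $X$ be smooth and let $B$ be a smooth prime divisor. Then $A_{X,B}(E)\geq 1$ for every $E\neq B$. If $0<\tau(X,B;L)\leq\lambda\cdot\lct(X,B;\|L\|)$ with $\lambda<1$, then $(X,B,L)$ is of type $(1-\lambda,1)$, so Theorem~\ref{thm:acc} applies.

In this case the ACC cannot be improved to finiteness away from zero. Take the Hirzebruch surface $\mathbb{F}_d$, let $B$ be the negative section, and let $L$ be a section disjoint from $B$. Then the threshold is $1+2/d$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Assume first that $\lambda<1$, and let $\tau=\tau(X,0;L)\in\mathcal{S}_n(\lambda)$. For every divisor $E$ over $X$ we have
\[
A_X(E)-\tau\sigma_E(L)\geq(1-\lambda)A_X(E)\geq 1-\lambda.
\]
Hence $(X,0,L)$ is of type $(1-\lambda,0)$, and (1) follows from Theorem~\ref{thm:acc}(2) and (3).

Assume now that $\lambda>1$, and choose a positive integer $h$ with $1+1/h\leq\lambda$. We claim that $\mathcal{S}_n(\lambda)$ contains every rational number $q$ such that
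\[
\frac{2}{2h+1}<q<\frac1h.
\]
Set $c=1-hq>0$, and choose integers $g\geq 2$ and $d\geq 1$ with $c=(2g-2)/d$. Let $S$ be the ruled surface $\pp(\oo\oplus\mathcal{A}^{-1})$ over a curve of genus $g$, where $\mathcal{A}$ is a line bundle of degree $d$. Let $S_0$ be the section with $S_0^2=-d$, let $F$ be a fiber, and set $P=S_0+dF$. Then $P$ is nef and big, and
\[
K_S\equiv-2S_0+(2g-2-d)F\equiv-(1-c)P-(1+c)S_0.
\]
The pseudo-effective cone of $S$ is spanned by $S_0$ and $F$. Hence $xP+yS_0$ is pseudo-effective if and only if $x\geq 0$ and $x+y\geq 0$.

Consider the big Cartier divisor $L_S=hP+(h+1)S_0$. For the class of $K_S+tL_S$ we have $x=th-(1-c)$ and $x+y=t(2h+1)-2$. Therefore
\[
\tau(S,0;L_S)=\max\left\{\frac{1-c}{h},\frac{2}{2h+1}\right\}=q.
\]
If $n=2$, let $X=S$ and $L=L_S$. Otherwise, let $X=S\times\pp^{n-2}$, and let $L$ be the sum of the pull-backs of $L_S$ and of $m$ times a hyperplane, where $m\geq(n-1)/q$ is an integer. A sum of pull-backs from the two factors is pseudo-effective if and only if both summands are. Thus $\tau(X,0;L)=q$.

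The divisor $L$ is the sum of a nef divisor and $(h+1)N$, where $N$ is the smooth divisor obtained by pulling back $S_0$. By Remark~\ref{rem:wzd}, for every divisor $E$ over $X$ we have
\[
q\,\sigma_E(L)\leq q(h+1)\ord_E N\leq\left(1+\frac1h\right)A_X(E)\leq\lambda A_X(E).
\]
Hence $q\in\mathcal{S}_n(\lambda)$, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Let $E$ be a divisor over $X$ and let $x$ be a closed point of its center. The log canonical threshold of an ideal at a smooth point is at least the inverse of its multiplicity (see~\cite[\S 9.5]{Laz04}). Hence $\ord_E\mathfrak{b}_p\leq A_X(E)\cdot\mult_x\mathfrak{b}_p$. Dividing by $p$ and taking the limit, we get $\sigma_E(L)\leq\mu A_X(E)$. Thus $\lct(X,0;\|L\|)\geq 1/\mu$.

It follows that, for every $0<\lambda<1$, the thresholds which lie in $(0,\lambda/\mu]$ belong to $\mathcal{S}_n(\lambda)$. We conclude by Theorem~\ref{thm:spectrum}(1).
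\end{proof}

\end{document}
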